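\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Subgaussian 1-cocycles: a short proof]{A short proof of the subgaussian Poincar\'e inequalities for 1-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge and Zeng showed that if a 1-cocycle on a countable discrete group satisfies the criterion $\Ga_2\ge\al\Ga$, then it obeys $L_p$ Poincar\'e inequalities with constant of order $\sqrt{p/\al}$. We give an elementary proof for all real $p\ge2$, with the constant $\sqrt{8(p-1)/\al}$. The method is to bound the rate at which the squared $L_p$ norm decreases along the semigroup. This rate involves one self-adjoint operator at a time, so the spectral theorem reduces the estimate to the mean value theorem. No dilation, martingale inequality or bimodule is needed.
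\end{abstract}

\maketitle

\section{Introduction}
Gaussian concentration can be expressed by saying that $L_p$ norms grow no faster than $\sqrt p$. The model statement is Pisier's inequality \cite{Pis86} for the standard Gaussian measure on $\rz^d$,
\[
\|f-\mathbb{E}f\|_p\le C\sqrt p\,\|\nabla f\|_p,\qquad 2\le p<\infty .
\]
Junge and Zeng \cite{JZ15b} proved a version for group von Neumann algebras, in which the gradient comes from a 1-cocycle. The purpose of this note is to give an elementary proof of their theorem.

We first fix the notation. For a countable discrete group $G$ with left regular representation $\la$, write $\cz G$ for the linear span of $\la(G)$ and $LG$ for the von Neumann algebra it generates. The canonical trace $\tau$ defines the spaces $L_p=L_p(LG)$, with norm $\|x\|_p=\tau(|x|^p)^{1/p}$. A conditionally negative length function $\psi$ on $G$ gives a semigroup $T_t=e^{-tA}$ on $LG$, where $A\la(g)=\psi(g)\la(g)$. We denote by $E_{\Fix}$ the trace preserving conditional expectation onto its fixed points. The two gradient forms are
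\begin{align*}
2\Ga(f_1,f_2)&=A(f_1^*)f_2+f_1^*A(f_2)-A(f_1^*f_2),\\
2\Ga_2(f_1,f_2)&=\Ga(Af_1,f_2)+\Ga(f_1,Af_2)-A\Ga(f_1,f_2),
\end{align*}
and we abbreviate $\Ga(f)=\Ga(f,f)$ and $\Ga_2(f)=\Ga_2(f,f)$. They extend from $\cz G$ to $L_1$-valued forms on the $L_2$ domains $\Dom(A^{1/2})$ and $\Dom(A)$ respectively; see Section \ref{forms}. Both domains contain $T_tf$ whenever $f\in LG$ and $t>0$. If $f\notin\Dom(A^{1/2})$, we set $\|\Ga(f)^{1/2}\|_p=\infty$.

\begin{theorem}\label{main}
Let $\psi$ be a conditionally negative length function on a countable discrete group $G$, let $\al>0$ and let $f\in LG$. Assume that $\Ga_2(y)\ge\al\Ga(y)$ for $y=T_tf$ and $y=T_tf^*$, for all $t>0$. Then for $2\le p<\infty$,
\begin{equation}\label{poin}
\|f-E_{\Fix}f\|_p\le\sqrt{\frac{8(p-1)}{\al}}\,\max\big\{\|\Ga(f)^{1/2}\|_p,\ \|\Ga(f^*)^{1/2}\|_p\big\}.
\end{equation}
If $f$ is self-adjoint, $8$ may be replaced by $2$.
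\end{theorem}

The $\Ga_2$-criterion of Bakry and \'Emery \cite{BE85} supplies the hypothesis for all elements at once.

\begin{cor}\label{crit}
If $\al>0$ and $\Ga_2(y)\ge\al\Ga(y)$ for all $y\in\cz G$, then \eqref{poin} holds for every $f\in LG$ and $2\le p<\infty$. In the terminology of \cite{JZ15b}, the 1-cocycle of $\psi$ is subgaussian.
\end{cor}

These are Theorem 1.2 and Corollary 1.3 of \cite{JZ15b}, with an explicit constant and one necessary correction. The hypothesis of the theorem is printed there as $\Ga_2(f)\ge\al\Ga(f)$ for the single element $f$. The proof there uses it along the orbits of $f$ and $f^*$, as we have stated it. Read literally, the printed statement is false; see Example \ref{single}.

We now compare the two proofs. In \cite{JZ15b} the semigroup is dilated to a crossed product over Wiener space. The resulting It\^o integral is discretized and decoupled, the noncommutative Rosenthal inequality is applied, and the limit is taken in Hardy spaces of a continuous filtration. This gives a Burkholder--Davis--Gundy inequality, whose right-hand side is the $L_{p/2}$ norm of a time integral. The next step moves the norm inside the integral. Our observation is that the weaker estimate so obtained is the integrated form of a differential inequality,
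\begin{equation}\label{idea}
-\frac{\dd}{\dd t}\|T_tx\|_p^2\le 4(p-1)\|\Ga(T_tx)\|_{p/2},\qquad x=x^*,
\end{equation}
which can be proved directly. At a fixed time only functions of the one operator $T_tx$ occur, and the computation is the same as for a reversible Markov chain on a finite set.

The closest earlier argument is due to Huang and Tropp \cite{HT21a}. They deduced moment bounds of order $\sqrt p$ from the $\Ga_2$-criterion for matrix-valued functions of a classical Markov process, also by a semigroup method. They pair $T_tf$ with a power of $f$. These two matrices do not commute, and a separate mean value trace inequality is needed to handle them. Inequality \eqref{idea} avoids that step and needs no underlying process. A chain rule inequality with a single argument, similar to \eqref{chain} below, appears in \cite[Proposition 5.1]{HT21b}, and Junge and Wang \cite{JW26} carried it over to quantum Markov semigroups by means of Markov dilations. In both papers it is combined with a spectral gap and yields constants of order $p$. More recently, Gao, Junge, Xu and Zhang \cite{GJXZ26} reached the order $\sqrt p$ from a different hypothesis, the modified log-Sobolev inequality. Their proof goes through Beckner inequalities and a joint functional calculus on a Hilbert bimodule.

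The individual devices we use are known. Testing a positive map on pairs of spectral projections comes from the theory of noncommutative Dirichlet forms \cite{AH77,DL92}. So does the approximation of $A$ by $(1-T_s)/s$, which is used in \cite{GJXZ26} as well. Following the squared $L_p$ norm step by step is how Rio \cite{Rio09} obtained the constant $\sqrt{p-1}$ for scalar martingales. Lemma \ref{grad} is the usual Bakry--\'Emery gradient estimate (see \cite[Lemma 4.6]{JZ15a} for the noncommutative case), and we include its proof.

Section 2 collects the standard facts we need and settles the domains of the forms. Section 3 contains the proof. Section 4 gives two examples, concerning the hypothesis and the order of the constant.

\section{Preliminaries}
\subsection{1-cocycles and their semigroups}\label{semi}
See \cite[Section 2.5 and Appendix D]{BO08} for the facts on groups, and \cite{PX03} for those on $L_p$ spaces. A conditionally negative length function is a map $\psi:G\to[0,\infty)$ such that $\psi(e)=0$, $\psi(g^{-1})=\psi(g)$, and $\sum\bar a_ga_h\psi(g^{-1}h)\le0$ for all finitely supported $(a_g)$ with $\sum a_g=0$. It comes with a 1-cocycle $b$ from $G$ to a separable real Hilbert space, for which
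\[
\langle b(g),b(h)\rangle=K(g,h):=\tfrac12\big[\psi(g)+\psi(h)-\psi(g^{-1}h)\big].
\]
By Schoenberg's theorem $e^{-t\psi}$ is positive definite, so $T_t$ is a normal unital completely positive map on $LG$. It is symmetric, that is, $\tau(xT_ty)=\tau(yT_tx)$. Hence $(T_t)$ is a strongly continuous contraction semigroup on $L_q$ for $1\le q<\infty$.

The map $E_{\Fix}$ is the Fourier multiplier by the indicator of $\{\psi=0\}$. For $x\in LG$, Plancherel's formula gives $T_tx\to E_{\Fix}x$ in $L_2$ as $t\to\infty$. The convergence also holds in $L_p$ for $2\le p<\infty$, since $\|y\|_p^p\le\|y\|_\infty^{p-2}\|y\|_2^2$. Beyond this we use only H\"older's inequality and the fact that $0\le x\le y$ implies $\|x\|_q\le\|y\|_q$.

\subsection{The gradient forms}\label{forms}
This subsection is needed only for elements outside $\cz G$. On the pair $(\la(g),\la(h))$, the forms $\Ga$ and $\Ga_2$ take the values $K(g,h)\la(g^{-1}h)$ and $K(g,h)^2\la(g^{-1}h)$. Let $b_k(g)$ be the coordinates of $b(g)$ in an orthonormal basis, and put $\de_k\la(g)=b_k(g)\la(g)$. Then on $\cz G$,
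\begin{equation}\label{squares}
\Ga(f_1,f_2)=\sum_k(\de_kf_1)^*\de_kf_2,\qquad
\Ga_2(f_1,f_2)=\sum_{j,k}(\de_j\de_kf_1)^*\de_j\de_kf_2 .
\end{equation}
Since $\sum_kb_k(g)^2=\psi(g)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bound}
\begin{split}
\|\Ga(f_1,f_2)\|_1&\le\|A^{1/2}f_1\|_2\|A^{1/2}f_2\|_2,\\
\|\Ga_2(f_1,f_2)\|_1&\le\|Af_1\|_2\|Af_2\|_2 .
\end{split}
\end{equation}
Truncation of Fourier series shows that $\cz G$ is dense in $\Dom(A^{1/2})$ and in $\Dom(A)$ for the graph norms. So $\Ga$ and $\Ga_2$ extend continuously to these spaces. The extensions satisfy \eqref{bound}, and $\Ga(f)\ge0$.

For $s>0$ and self-adjoint $x\in LG$, put
\[
Q_s(x)=x^2-xT_s(x)-T_s(x)x+T_s(x^2).
\]
If $x$ also belongs to $\Dom(A^{1/2})$, then
\begin{equation}\label{limit}
\lim_{s\downarrow0}\frac{Q_s(x)}{2s}=\Ga(x)\quad\text{in }L_1 .
\end{equation}
To see this, note that $\psi_s=(1-e^{-s\psi})/s$ is a conditionally negative length function, because $e^{-s\psi}$ is positive definite. Its generator $(1-T_s)/s$ is bounded on $L_1$ and $L_2$, so its gradient form satisfies $\Ga^{\psi_s}(x)=Q_s(x)/(2s)$. As $\psi_s\le\psi$, all the forms $\Ga^{\psi_s}$ obey the first bound in \eqref{bound}, with the same right-hand side. They converge to $\Ga$ on $\cz G$, hence on $\Dom(A^{1/2})$.

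\section{The $L_p$ Poincar\'e inequalities}
Fix $2\le p<\infty$, with the convention $|a|^0=1$ if $p=2$. The first lemma is the precise form of \eqref{idea}. It makes no assumption on $\Ga_2$.

\begin{lemma}[Decay rate of the norm]\label{rate}
If $x\in LG\cap\Dom(A^{1/2})$ is self-adjoint, then
\[
\limsup_{s\downarrow0}\frac{\|x\|_p^2-\|T_sx\|_p^2}{s}\le4(p-1)\|\Ga(x)\|_{p/2}.
\]
\end{lemma}
\begin{proof}
Let $\ph(a)=|a|^{p-2}a$ and $s>0$. We claim that every self-adjoint $x\in LG$ satisfies
\begin{equation}\label{chain}
\tau\big(\ph(x)(x-T_sx)\big)\le(p-1)\,\tau\big(|x|^{p-2}Q_s(x)\big).
\end{equation}
Both sides are continuous in $x$ for the operator norm. By the spectral theorem, it is therefore enough to treat a finite sum $x=\sum_ia_ie_i$, with real $a_i$ and orthogonal projections $e_i$ adding up to $1$. The numbers $w_{ij}=\tau(e_iT_se_j)$ satisfy $w_{ij}=w_{ji}\ge0$, because $T_s$ is symmetric and positive. Also $\sum_jw_{ij}=\tau(e_i)$, because $T_s1=1$. Hence
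\begin{align*}
\tau\big(\ph(x)(x-T_sx)\big)&=\sum_{i,j}w_{ij}\,\ph(a_i)(a_i-a_j)\\
&=\frac12\sum_{i,j}w_{ij}\big(\ph(a_i)-\ph(a_j)\big)(a_i-a_j)\\
&\le\frac{p-1}2\sum_{i,j}w_{ij}\big(|a_i|^{p-2}+|a_j|^{p-2}\big)(a_i-a_j)^2\\
&=(p-1)\sum_{i,j}w_{ij}\,|a_i|^{p-2}\big(a_i^2-2a_ia_j+a_j^2\big).
\end{align*}
The inequality is the mean value theorem, since $\ph'(a)=(p-1)|a|^{p-2}$ attains its maximum over any segment at an endpoint. The last sum equals $\tau(|x|^{p-2}Q_s(x))$, and \eqref{chain} follows.

Now let $x$ be as in the statement; we may assume $x\ne0$. H\"older's inequality gives $\tau(\ph(x)T_sx)\le\|x\|_p^{p-1}\|T_sx\|_p$, while $\tau(\ph(x)x)=\|x\|_p^p$. Therefore
\begin{align*}
\|x\|_p^2-\|T_sx\|_p^2&\le2\|x\|_p\big(\|x\|_p-\|T_sx\|_p\big)\\
&\le2\|x\|_p^{2-p}\,\tau\big(\ph(x)(x-T_sx)\big)\\
&\le2(p-1)\|x\|_p^{2-p}\,\tau\big(|x|^{p-2}Q_s(x)\big).
\end{align*}
Divide by $s$ and let $s\downarrow0$. By \eqref{limit}, the right-hand side tends to
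\[
4(p-1)\|x\|_p^{2-p}\,\tau\big(|x|^{p-2}\Ga(x)\big),
\]
which is at most $4(p-1)\|\Ga(x)\|_{p/2}$ by H\"older's inequality.
\end{proof}

The hypothesis on $\Ga_2$ enters only through the next lemma.

\begin{lemma}[Gradient estimate]\label{grad}
Let $f\in\Dom(A^{1/2})$ satisfy $\Ga_2(T_sf)\ge\al\Ga(T_sf)$ for all $s>0$. Then for $t\ge0$,
\[
\|\Ga(T_tf)\|_{p/2}\le e^{-2\al t}\|\Ga(f)\|_{p/2}.
\]
\end{lemma}
\begin{proof}
Fix $t>0$ and put $F(s)=e^{2\al s}T_{t-s}\Ga(T_sf)$. For $0<r<t$ we have
\[
F(r)-F(t)=2\int_r^te^{2\al s}\,T_{t-s}\big[\Ga_2(T_sf)-\al\Ga(T_sf)\big]\,\dd s .
\]
For elements of $\cz G$ this identity follows by differentiating $F$. It extends to all of $L_2$ because, by \eqref{bound}, both sides are continuous in $f$ from $L_2$ to $L_1$. For the given $f$ the integrand is positive, so $F(t)\le F(r)$. As $r\downarrow0$ we have $T_rf\to f$ in $\Dom(A^{1/2})$, and we obtain
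\[
0\le\Ga(T_tf)\le e^{-2\al t}\,T_t\Ga(f).
\]
Since $T_t$ is a contraction on $L_{p/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the maximum in \eqref{poin}. We may assume $M<\infty$, so that $f,f^*\in\Dom(A^{1/2})$. Write $f-E_{\Fix}f=u+iv$ with $u,v$ self-adjoint. By \eqref{bound}, $\Ga$ vanishes when either argument lies in $\ker A$. Thus the parallelogram law gives
\[
\Ga(T_tu)+\Ga(T_tv)=\tfrac12\big[\Ga(T_tf)+\Ga(T_tf^*)\big].
\]
Let $x$ be $u$ or $v$. Both terms on the left are positive, so Lemma \ref{grad} yields $\|\Ga(T_tx)\|_{p/2}\le e^{-2\al t}M^2$. Consider the continuous function
\[
\Phi(t)=\|T_tx\|_p^2-\frac{2(p-1)}{\al}\,e^{-2\al t}M^2,\qquad t\ge0 .
\]
By Lemma \ref{rate} applied to $T_tx$, the lower right Dini derivative of $\Phi$ is nonnegative at every $t$. Hence $\Phi$ is nondecreasing. Since $E_{\Fix}x=0$, we have $\Phi(t)\to0$ as $t\to\infty$. So $\Phi(0)\le0$, that is,
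\[
\|x\|_p\le\sqrt{2(p-1)/\al}\;M .
\]
Adding the bounds for $u$ and $v$ gives \eqref{poin}. If $f$ is self-adjoint, then $v=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
By \eqref{bound}, the inequality $\Ga_2(y)\ge\al\Ga(y)$ passes from $\cz G$ to $\Dom(A)$. This space contains $T_tf$ and $T_tf^*$ for all $f\in LG$ and $t>0$, so Theorem \ref{main} applies.
\end{proof}

\begin{rem}
If $p=2$ or $p\ge3$, then $\ph'$ is convex, and its mean over a segment is at most the average of its values at the endpoints. This halves the constant in \eqref{chain}. For such $p$ and self-adjoint $f$, the constant in \eqref{poin} becomes $\sqrt{(p-1)/\al}$, the value found in \cite{HT21a} for matrix-valued functions.
\end{rem}

The group played almost no role above. As an illustration, we recover the result on Lindblad operators in \cite[Theorem 3.4]{JZ15b} without the assumption made there that the matrices $a_j$ commute.

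\begin{prop}
Let $a_1,\dots,a_m\in M_n(\cz)$ be Hermitian, and let $Ax=\sum_j[a_j,[a_j,x]]$. If $\al>0$ and $\Ga_2(y)\ge\al\Ga(y)$ for all $y\in M_n(\cz)$, then \eqref{poin} holds for all $f\in M_n(\cz)$ and $2\le p<\infty$.
\end{prop}
\begin{proof}
The maps $T_t=e^{-tA}$ are unital and completely positive \cite{Lin76}. The operator $A$ is symmetric and nonnegative with respect to the normalized trace, so $T_t$ is symmetric and tends to $E_{\Fix}$. The form $\Ga(f_1,f_2)=\sum_j[a_j,f_1]^*[a_j,f_2]$ is positive and satisfies the first bound in \eqref{bound}. In finite dimensions, \eqref{limit} and the identity in the proof of Lemma \ref{grad} follow by differentiation. The proofs above now apply unchanged.
\end{proof}

\section{Examples}
Let $G$ be the group of finite subsets of $\{1,2,\dots\}$ under symmetric difference. Given weights $c_k>0$, put $\psi(g)=\sum_{k\in g}c_k$. The kernel $K(g,h)=\sum_{k\in g\cap h}c_k$ is positive semidefinite, so $\psi$ is conditionally negative. The elements $r_k=\la(\{k\})$ are independent Rademacher variables. A finite real combination $f=\sum_ka_kr_k$ is self-adjoint and satisfies
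\[
E_{\Fix}f=0,\qquad\Ga(f)=\sum_kc_ka_k^2,\qquad\Ga_2(f)=\sum_kc_k^2a_k^2 .
\]

\begin{exam}[The hypothesis at $f$ alone is not enough]\label{single}
Take $c_k=k^{-2}$ and $f_n=r_1+nr_n$ for $n\ge2$. Then
\[
\Ga(f_n)=2,\qquad\Ga_2(f_n)=1+n^{-2}\ge\tfrac12\Ga(f_n),\qquad\|f_n\|_p\ge\|f_n\|_2>n .
\]
So the condition $\Ga_2(f)\ge\al\Ga(f)$ for a single self-adjoint $f$ implies no inequality of the form \eqref{poin}, even with a constant that depends on $p$, $\al$ and $\psi$.
\end{exam}

\begin{exam}[Walsh system]
Take $c_k=1$, so that we may choose $b_k(g)=1_{\{k\in g\}}$. Then $\de_k^2=\de_k$, and \eqref{squares} gives $\Ga_2(f)-\Ga(f)=\sum_{j\ne k}|\de_j\de_kf|^2\ge0$ on $\cz G$. Corollary \ref{crit} applies with $\al=1$. As noted in \cite{JZ15b}, this is the inequality of Ben Efraim and Lust-Piquard \cite{BL08}, up to the value of the constant. The same example shows the well-known fact that the order $\sqrt p$ cannot be improved. With $n=\lfloor p\rfloor$, the element $f=n^{-1/2}(r_1+\dots+r_n)$ has $\Ga(f)=1$ and equals $\sqrt n$ with probability $2^{-n}$. Thus $\|f\|_p\ge\sqrt n/2$.
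\end{exam}

\end{document}
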